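\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathrm{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
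\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Conical reduction and the Brauer--Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a surface over a number field having, at one prime, a regular model whose special fibre is the cone over a smooth curve of degree $d$ and genus $g$. Let $p$ and $e$ be the residue characteristic and the ramification index of the prime. For $de<p-1$ we compute the whole Brauer group of the surface over the completion. We deduce that there is no Brauer--Manin obstruction to the Hasse principle once the prime has norm at least $4g^2d^{4g}$. This removes all assumptions on the Brauer group from a theorem of Bright. We then construct surfaces with a Brauer--Manin obstruction which show that the condition $de<p-1$ is sharp and that, for even $d$, the bound on the norm is optimal up to a constant factor in the exponent.
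\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $X$ be a smooth, projective, geometrically integral variety over a number field $K$, with points in every completion. A class $\A\in\Br X$ assigns to an adelic point $(P_v)$ the sum $\sum_v\inv_v\A(P_v)\in\Q/\Z$, and this sum vanishes on rational points. If no adelic point is orthogonal to all of $\Br X$, then $X$ is said to have a \emph{Brauer--Manin obstruction}; see~\cite{CTS} for background. An obstruction can sometimes be excluded by looking at a single place. Following~\cite[Definition~7.1]{Bright}, call a subgroup $B\subset\Br X/\Br K$ \emph{prolific} at $v$ if, for a fixed $P\in X(K_v)$, the map
\[
X(K_v)\to\Hom(B,\Q/\Z),\qquad P'\mapsto\big(\A\mapsto\inv_v\A(P')-\inv_v\A(P)\big)
\]
is surjective. Such a subgroup gives no obstruction, because any adelic point can be corrected at $v$.

Bright~\cite[Theorem~7.4]{Bright} applied this idea to surfaces having, at a prime $\p$ of norm $q$ and residue characteristic $p$, a regular projective model whose special fibre is the cone over a smooth curve $C$ of genus $g$. He assumed that $\H^1(X,\O_X)=0$, that $\Pic\bar X$ is torsion-free, and that $\Br X/\Br K$ has finite order $N$ prime to $p$. He concluded that $\Br X/\Br K$ is prolific at $\p$ provided that
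\begin{equation}\label{eq:size}
q+1>2\big(N(g-1)+1\big)\sqrt q.
\end{equation}
The case of cubic surfaces had been treated in~\cite{CTKS,cubics}, and related arguments have since been applied to families of varieties~\cite{BBL,families}.

To use this theorem one must first bound $N$. For surfaces in general, even the finiteness of $N$ is an open problem. For diagonal quartic surfaces over $\Q$, the bounds then available led to the condition $p>2^{54}+2^{28}+1$ of~\cite[Corollary~7.10]{Bright}. After the Brauer groups of those particular surfaces had been classified, Santens~\cite[Section~3]{Santens} lowered this to $p>16897$. In this article we show that the model at $\p$ already controls $N$, so that nothing need be known about the Brauer group in advance.

\subsection{Overview}

Let $d$ be the degree of $C$ and $e$ the absolute ramification index of $\p$. Section~\ref{sec:models} describes the possible models and shows that Bright's two geometric hypotheses always hold. In Section~\ref{sec:local} we compute the Brauer group over $K_\p$. Modulo constants, its prime-to-$p$ part is dual to an explicit quotient of $(\Pic^0C)/d$, and its $p$-primary part vanishes if $de<p-1$. The first statement is an arithmetic analogue of the description by Ingalls, Obus, Ozman and Viray~\cite{IOOV} of the invariant Brauer classes on a cyclic cover of the plane. The second uses the work of Bright and Newton~\cite{BN} on varieties with good reduction.

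Section~\ref{sec:global} contains the main result, Theorem~\ref{thm:global}. It implies the following: \emph{if $de<p-1$, then $\Br X/\Br K$ is killed by $d$, has order dividing $d^{2g}$, and is prolific at $\p$ whenever $q\ge4g^2d^{4g}$.}

One would like to drop the condition $de<p-1$, and to replace $4g^2d^{4g}$ by a bound of moderate size. Section~\ref{sec:sharp} shows that neither is possible. For every composite $d\ge6$ we construct surfaces with a Brauer--Manin obstruction for which $de=p-1$ and $q$ is arbitrarily large. For large even $d$ we construct others for which $de<p-1$ and $q\ge\frac14d^{(d-2)^2/2}$; the exponent here is asymptotic to $g$. We do not determine the best exponent exactly.

\subsection{Notation}

For an Abelian group $A$, we write $A[n]$ and $A/n$ for the kernel and cokernel of multiplication by $n$, and $A(p)$ and $A(p')$ for the $p$-primary and prime-to-$p$ torsion subgroups. Cohomology is \'etale, and $\Br X=\H^2(X,\Gm)$. A bar over a variety denotes base change to an algebraic closure. The letter $k$ denotes a finite extension of $\Q_p$, with ring of integers $\O$, uniformiser $\pi$, absolute ramification index $e$, and residue field $\F$ of order $q$.

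\section{Conical models}\label{sec:models}

\begin{definition}
A \emph{conical model of degree $d$} for a surface $X$ over $k$ is a regular scheme $\X$, projective and flat over $\O$, with generic fibre $X$, whose special fibre $\X_0$ is the projective cone over a smooth projective curve $C$ of degree $d\ge2$. A surface over a number field $K$ has \emph{conical reduction of degree $d$} at $\p$ if it has such a model over $K_\p$.
\end{definition}

The excluded case $d=1$ is that of $\P^2$. The basic example is the hypersurface in $\P^3_\O$ given by
\begin{equation}\label{eq:cone}
f(x,y,z)+\pi h(x,y,z,w)=0,
\end{equation}
where $f,h$ are forms of degree $d$ over $\O$, the reduction of $f$ defines a smooth curve, and $h(0,0,0,1)$ is a unit. The last condition is equivalent to regularity at the vertex.

\begin{lemma}\label{lem:model}
Let $\X$ be a conical model of degree $d$.
\begin{enumerate}[(i)]
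\item $C$ is a plane curve, and so has genus $g=(d-1)(d-2)/2$.
\item $\Pic\X$ is isomorphic to $\Z$, and $\Pic X$ has rank one.
\item If $d\ne4$ or $e<p-1$, then $\X$ has an equation~\eqref{eq:cone}.
\item $X$ is geometrically integral, $\H^1(X,\O_X)=0$, and $\Pic\bar X$ is finitely generated and torsion-free.
\end{enumerate}
\end{lemma}

\begin{proof}
The tangent space of $\X_0$ at the vertex has dimension one more than the linear span of $C$. It is contained in the tangent space of $\X$, which has dimension $3$. This proves~(i). Thus $\X_0$ is a normal surface in $\P^3$. We have $\H^1(\X_0,\O(i))=0$ for all $i$, and $\Pic\X_0$ is generated by $\O(1)$ by~\cite[Proposition~6.1]{Bright}.

Put $\X_j=\X\otimes\O/\pi^{j+1}$. As $\H^1(\X_0,\O)=0$, the groups $\Pic\X_j$ inject into $\Pic\X_0$, and so does their limit $\Pic\X$. Moreover $\Pic\X$ contains an ample class, and surjects onto $\Pic X$ by regularity. This gives~(ii).

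For~(iii) it suffices to lift $\O(1)$ to every $\X_j$. It then lifts to $\X$ together with its sections, and these embed $\X$ as a hypersurface in $\P^3_\O$. By the Euler sequence and Serre duality, $\H^1(\X_0,T_{\P^3}|_{\X_0})$ is dual to the cokernel of the multiplication map
\[
\H^0(\X_0,\O(d-5))^4\to\H^0(\X_0,\O(d-4)).
\]
This cokernel vanishes if $d\neq4$. In that case the inclusion $\X_0\to\P^3$ extends to every $\X_j$, and hence so does $\O(1)$.

If $e<p-1$, the logarithm identifies $1+\pi\O_{\X_j}$ with $\pi\O_{\X_j}$, compatibly in $j$. The obstructions to lifting line bundles then combine into a homomorphism $\Pic\X_0\to\H^2(\X,\O_\X)$. Its target is torsion-free because $\H^1(\X_0,\O)=0$. Some positive power of $\O(1)$ lifts, and therefore $\O(1)$ lifts.

Finally, if $d\ne4$ then $X$ is a smooth surface in $\P^3$. If $d=4$, then $\omega_{\X/\O}$ is trivial because its restriction to $\X_0$ is trivial, and semicontinuity shows that $X$ is a K3 surface. In both cases~(iv) holds.
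\end{proof}

\section{The Brauer group over a local field}\label{sec:local}

Fix a conical model $\X$ of degree $d$. Let $U$ be the complement of the vertex in $\X_0$; the projection $s\colon U\to C$ is a line bundle. Since $\X$ is regular, every point of $X(k)$ reduces into $U$. Reducing and then applying $s$ gives a map
\[
X(k)\to C(\F),\qquad P\mapsto c_P,
\]
which is surjective by Hensel's Lemma. Let $H\in\Pic C$ be the class of a line section, and define
\[
\Delta=\{dD-(\deg D)H : D\in\Pic C\},\qquad G=(\Pic^0C)/\Delta.
\]
The group $G$ is a quotient of $(\Pic^0C)/d$, so it is killed by $d$ and its order divides $d^{2g}$.

\begin{theorem}\label{thm:local}
Let $X$ be a surface over $k$ with a conical model of degree $d$.
\begin{enumerate}[(i)]
\item The residue map gives an isomorphism
\[
\partial\colon\Br X(p')\to\Hom\big((\Pic C)/\Delta,\Q/\Z\big)(p'),
\]
and $\inv\A(P)=\partial\A(c_P)$ for all $P\in X(k)$. It induces an isomorphism $(\Br X/\Br k)(p')\cong\Hom(G,\Q/\Z)(p')$.
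\item If $de<p-1$, then $\Br X(p)=\Br k(p)$, and so
\[
\Br X/\Br k\cong\Hom(G,\Q/\Z).
\]
\end{enumerate}
\end{theorem}

We prove the two parts in turn.

\subsection{Classes of order prime to $p$}

The injectivity of $\partial$ and the formula for evaluation are essentially contained in~\cite{Bright}. The new point is the determination of the image.

\begin{proof}[Proof of Theorem~\ref{thm:local}(i)]
Let $n$ be prime to $p$ and put $\Lambda=\Z/n$. Purity gives an exact sequence
\begin{equation}\label{eq:purity}
0\to\Br\X[n]\to\Br X[n]\xrightarrow{\partial}\H^1(U,\Lambda)\to\H^3(\X^\circ,\mmu_n),
\end{equation}
where $\X^\circ$ is the complement of the vertex in $\X$ and the last arrow is the Gysin map~\cite[Corollary~2.5]{Bright}. By homotopy invariance and class field theory,
\[
\H^1(U,\Lambda)=\H^1(C,\Lambda)=\Hom(\Pic C,\Lambda).
\]
With a suitable choice of sign, the formula for $\inv\A(P)$ is~\cite[Proposition~5.1]{Bright}.

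We have $\R s_!\mmu_n=\Lambda[-2]$, so $\H^2_c(U,\mmu_n)=\Lambda$. Since $\H^2(\F,\mmu_n)=0$, this group surjects onto $\H^2(\X_0,\mmu_n)=\H^2(\X,\mmu_n)$. The latter contains $(\Pic\X)/n\cong\Lambda$, so the Kummer sequence gives $\Br\X[n]=0$.

To find the image of $\partial$, let $\X'$ be the blow-up of $\X$ at the vertex. Its special fibre is $R+dE$. Here $E\cong\P^2_\F$ is the exceptional divisor, and $R$ is a $\P^1$-bundle over $C$ containing $U$. The intersection $R\cap E$ is a section of $R$, embedded in $E$ as the plane curve $C$. Write $i_R,i_E$ for the Gysin maps from $\H^1(R,\Lambda)$ and $\H^1(E,\Lambda)$ to $\H^3(\X',\mmu_n)$. Note that $\H^1(R,\Lambda)=\H^1(C,\Lambda)$ and $\H^1(E,\Lambda)=\Lambda$. As $\X^\circ=\X'\setminus E$, the Gysin sequence for $E$ and~\eqref{eq:purity} show that $\chi\in\H^1(C,\Lambda)$ lies in the image of $\partial$ if and only if
\[
\xi=i_R(\chi)+i_E(\lambda)
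\]
vanishes for some $\lambda\in\Lambda$.

We claim that an element of $\H^3(\X',\mmu_n)=\H^3(R\cup E,\mmu_n)$ is zero if it vanishes on a line $L\subset E$ and on the fibre $R_c$ of $R$ over every closed point $c\in C$. Indeed, $\H^3(E,\mmu_n)\to\H^3(L,\mmu_n)$ is an isomorphism, so such an element comes from $\H^3_c(U,\mmu_n)=\H^1(C,\Lambda)$. Restriction to $R_c$ corresponds to evaluation at $c$, and a character of $\Pic C$ vanishing at all closed points is zero.

For a finite field $\kappa$, identify $\H^3(\P^1_\kappa,\mmu_n)=\H^1(\kappa,\Lambda)$ with $\Lambda$ by evaluating at Frobenius. The Gysin map of a divisor is cup product with its cycle class. The divisor $R$ cuts out on $L$ a line section of $C$, and $E$ has degree $-1$ on $L$. On $R_c$, the divisor $E$ has degree $1$ over the residue field of $c$, and hence $R$ has degree $-d$. Therefore
\[
\xi|_L=\chi(H)-\lambda,\qquad \xi|_{R_c}=-d\chi(c)+(\deg c)\lambda.
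\]
These all vanish for some $\lambda$ precisely when $\chi$ kills $\Delta$. Letting $n$ vary gives the first isomorphism. Constant classes correspond to multiples of the degree map $\Pic C\to\Z$, which is surjective because $\F$ is finite. This gives the second.
\end{proof}

\subsection{Classes of $p$-power order}\label{sec:wild}

We will pass to an extension over which $X$ has good reduction, and use the following.

\begin{fact}\label{fact}
Let $\Y$ be smooth and projective over $\O$, with geometrically integral fibres and special fibre $Y$.
\begin{enumerate}[(i)]
\item A class in $\Br\Y_k$ which vanishes at all points over all finite extensions of $k$ lies in $\Br\Y$.
\item If $e<p-1$, $\H^0(Y,\Omega^1_Y)=0$ and $\H^1(\bar Y,\Z/p)=0$, then $\Br\Y_k(p)=\Br\Y(p)+\Br k(p)$.
\end{enumerate}
\end{fact}

Part~(i) is due to Saito and Sato~\cite{SS}, given purity for the Brauer group~\cite{Ces}; there is another proof in~\cite{BN}. Part~(ii) is due to Bright and Newton: combine~\cite[Lemmas~11.2 and~11.3 and Theorem~A]{BN} with~(i).

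Suppose that $\X$ is given by~\eqref{eq:cone}, that $p\nmid d$, and that $\mmu_d\subset k$. Let $k'=k(\varpi)$ with $\varpi^d=\pi$, let $\O'$ be its ring of integers, and put $\Gamma=\Gal(k'/k)$. The substitution $W=\varpi w$ gives a model $\Y\subset\P^3_{\O'}$ of $X_{k'}$. Its special fibre
\[
Y\colon\ f(x,y,z)+h(0,0,0,1)W^d=0
\]
is smooth. The action of $\Gamma$ extends to $\Y$, with $\sigma$ multiplying $W$ by $\sigma\varpi/\varpi$. Put
\[
\Y_j=\Y\otimes\O'/\varpi^{j+1},\qquad M_j=\H^2(Y,1+\varpi\O_{\Y_j}).
\]

\begin{lemma}\label{lem:formal}
The natural maps $M_j^\Gamma\to\Br\Y_j(p)^\Gamma$ are isomorphisms, and the resulting map $\Br\Y(p)^\Gamma\to\varprojlim M_j^\Gamma$ is injective.
\end{lemma}

\begin{proof}
The projection $(x:y:z)\colon\Y\to\P^2_\O$ is finite and $\Gamma$-invariant, so the quotient $\rho\colon\Y\to\W=\Y/\Gamma$ exists and $\W$ is finite over $\P^2_\O$. Since $d$ is invertible, the schemes $\W_j=\Y_j/\Gamma$ are closed in $\W$. They are cofinal with the reductions of $\W$ modulo powers of $\pi$, and $\W_0=\P^2_\F$.

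The functor $\rho_*$ is exact and $(\rho_*\Gm)^\Gamma=\Gm$. After inverting $d$, taking $\Gamma$-invariants is projection onto a direct summand, and so commutes with cohomology. Hence $\Br\W(p)=\Br\Y(p)^\Gamma$, and likewise for $\W_j$ and $\Y_j$.

On $\W_0$ there is an exact sequence of sheaves
\[
1\to\big(\rho_*(1+\varpi\O_{\Y_j})\big)^\Gamma\to\O_{\W_j}^\times\to\O_{\W_0}^\times\to1.
\]
The sheaf $1+\varpi\O_{\Y_j}$ is a successive extension of copies of $\O_Y$, so it is killed by a power of $p$ and has no $\H^1$. The generator of $\Pic\P^2_\F$ lifts to $\W$, and $\Br\P^2_\F=0$. The long exact sequence therefore gives $\Pic\W_j=\Pic\W_0$ and $\Br\W_j=M_j^\Gamma$.

Injectivity now follows by Grothendieck's argument~\cite[Lemme~3.3]{GB3}. By Gabber's theorem~\cite[Section~4.2]{CTS}, a torsion class on the projective scheme $\W$ is represented by an Azumaya algebra. Suppose that its restriction to each $\W_j$ is the endomorphism algebra of a vector bundle $\mathcal{E}_j$. As modules over the algebra, $\mathcal{E}_{j+1}|_{\W_j}$ and $\mathcal{E}_j$ differ by a line bundle, and this lifts to $\W_{j+1}$. So we may choose the $\mathcal{E}_j$ compatibly. The existence theorem then shows that the algebra is split on $\W$.
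\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(ii)]
We have $d<p$ and $e<p-1$, so $\X$ has an equation~\eqref{eq:cone} by Lemma~\ref{lem:model}. The extension $k(\mmu_d)/k$ is unramified of degree less than $p$. By restriction and corestriction we may therefore assume that $\mmu_d\subset k$, and construct $\Y$ as above.

The absolute ramification index of $k'$ is $de<p-1$. The logarithm therefore identifies $1+\varpi\O_{\Y_j}$ with $\varpi\O_{\Y_j}$, and
\[
\varprojlim M_j\cong\H^2(\Y,\varpi\O_\Y).
\]
This is a free $\O'$-module, because $\Y$ is a hypersurface. By Lemma~\ref{lem:formal}, the torsion group $\Br\Y(p)^\Gamma$ is zero.

Let $\A\in\Br X(p)$. A smooth surface in $\P^3$ is geometrically simply connected and has no non-zero global $1$-forms, so Fact~\ref{fact}(ii) applies to $\Y$ over $\O'$. The restriction map $\Br k(p)\to\Br k'(p)$ is bijective. After changing $\A$ by a constant, we may thus assume that $\A_{k'}$ lies in the subgroup $\Br\Y$ of $\Br X_{k'}$. It is $\Gamma$-invariant, and hence zero. Corestriction gives $d\A=0$, so $\A=0$.
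\end{proof}

\section{Application: surfaces over number fields}\label{sec:global}

We can now bound the global Brauer group using one prime. The numbers $p,e,q$ and the group $G$ refer to $k=K_\p$.

\begin{theorem}\label{thm:global}
Let $X$ be a smooth projective surface over a number field $K$, with conical reduction of degree $d$ at a prime $\p$. Put $g=(d-1)(d-2)/2$ and $B=(\Br X/\Br K)(p')$.
\begin{enumerate}[(i)]
\item $B$ embeds in $\Hom(G,\Q/\Z)$. In particular, it is killed by $d$ and has finite order $N$ dividing $d^{2g}$.
\item If $q$ satisfies~\eqref{eq:size}, and in particular if $q\ge4g^2d^{4g}$, then $X(K_\p)$ is non-empty and $B$ is prolific at $\p$.
\item If $de<p-1$, then $B$ is the whole of $\Br X/\Br K$.
\end{enumerate}
Consequently, if $de<p-1$ and $q\ge4g^2d^{4g}$, and $X$ has points in every completion of $K$, then $X$ has no Brauer--Manin obstruction.
\end{theorem}

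Part~(ii) contains~\cite[Theorem~7.4]{Bright}. Before giving the proof, we record the statement over $\Q$, where only a condition on the size of $p$ remains.

\begin{corollary}
Let $X$ be a smooth projective surface over $\Q$ with points in every completion. If $X$ has conical reduction of degree $d\ge3$ at a prime $p\ge4g^2d^{4g}$, then $X$ has no Brauer--Manin obstruction. This applies to every diagonal surface
\[
a_0x^d+a_1y^d+a_2z^d+a_3w^d=0
\]
with integer coefficients such that $v_p(a_0a_1a_2a_3)=1$.
\end{corollary}

\begin{remark}
For $d=4$ we have $N\le4^6$, so~\eqref{eq:size} holds once $q\ge16386^2$, which is less than $2.7\times10^8$. This covers all quartic surfaces with conical reduction and $4e<p-1$. For diagonal quartics over $\Q$, the bound of Santens is better.
\end{remark}

The next lemma is a variant of~\cite[Lemma~7.9]{Bright} which does not require a local point.

\begin{lemma}\label{lem:inj}
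In the situation of Theorem~\ref{thm:global}, the map $\Br X/\Br K\to\Br X_k/\Br k$ is injective.
\end{lemma}

\begin{proof}
The Brauer and N\'eron--Severi groups are unchanged on passing from $\bar K$ to $\bar k$, by~\cite[Lemma~7.8]{Bright}. A class in the kernel therefore dies over $\bar K$. By the Hochschild--Serre spectral sequence, it remains to show that $\H^1(K,M)\to\H^1(k,M)$ is injective, where $M=\Pic\bar X$.

By Lemma~\ref{lem:model}, $M$ is free of finite rank. Let $\Pi$ and $\Pi'\subset\Pi$ be the images in $\operatorname{Aut}M$ of the absolute Galois groups of $K$ and $k$. The map in question is then $\H^1(\Pi,M)\to\H^1(\Pi',M)$. The group $M^{\Pi'}$ contains $\Pic X_k$ with finite index, so has rank one. Its subgroup $M^\Pi$ is non-zero and saturated, so the two are equal. Now
\[
\H^1(\Pi,M)=(M\otimes\Q/\Z)^\Pi\big/(M^\Pi\otimes\Q/\Z),
\]
and likewise for $\Pi'$. The denominators agree, which proves injectivity.
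\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Parts~(i) and~(iii) follow from Lemma~\ref{lem:inj} and Theorem~\ref{thm:local}. For~(ii) we use the method of~\cite[Theorem~6.5]{Bright}. Fix a divisor $\delta$ of degree one on $C$. Each element of $B$ has a unique representative $\A\in\Br X_k(p')$ with $\partial\A(\delta)=0$. Using these representatives, define for each $t\in\Hom(B,\Q/\Z)$ the homomorphism
\[
\Pic C\to\Hom(B,\Q/\Z),\qquad D\mapsto\big(\A\mapsto\partial\A(D)-(\deg D)\,t(\A)\big).
\]
By~(i), its restriction to $\Pic^0C$ is surjective. It therefore corresponds to a geometrically connected \'etale cover of $C$ of degree $N$, which has genus $N(g-1)+1$.

Under~\eqref{eq:size}, the Weil bound gives an $\F$-point on this cover. Its image $c\in C(\F)$ satisfies $\partial\A(c)=t(\A)$ for all $\A$. Choosing $P\in X(k)$ with $c_P=c$, we obtain $\inv\A(P)=t(\A)$. As $t$ was arbitrary, $B$ is prolific. Finally, $2(N(g-1)+1)\le2gN\le2gd^{2g}$, so $q\ge4g^2d^{4g}$ implies~\eqref{eq:size}.
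\end{proof}

\section{Necessity of the hypotheses}\label{sec:sharp}

The following theorem shows how little room there is to improve the two conditions in Theorem~\ref{thm:global}.

\begin{theorem}\label{thm:sharp}
Let $d\ge4$, let $m\ge2$ be a divisor of $d$ with $(d,m)\ne(4,2)$, and put $\gamma=(m-1)(d-2)/2$. Let $p$ be a prime, and suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $p\equiv1\pmod d$, $e=(p-1)/d$, and $q$ is any positive power of $p^{p-1}$;
\item $p\equiv-1\pmod d$, $p<d^\gamma-\gamma$, $e=1$ and $q=p^2$.
\end{enumerate}
Then there exist a number field $K$, a prime $\p$ with invariants $p,e,q$, and a surface $X\subset\P^3_K$ with points in every completion and with conical reduction of degree $d$ at $\p$, such that $\Br X/\Br K$ is not prolific at $\p$. If $m<d$, then $X$ may be chosen to have a Brauer--Manin obstruction.
\end{theorem}

\begin{remark}
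By case~(a), the inequality $de<p-1$ cannot be weakened to $de\le p-1$, however large $q$ is.

In case~(b), take $m=d$ or $m=d/2$ with $d$ large. The Siegel--Walfisz theorem provides an admissible prime $p\ge d^\gamma/2$, and this satisfies $de<p-1$. Taking $m=d$ shows that the optimal bound on $q$ for $\Br X/\Br K$ to be prolific lies between $\frac14d^{2g}$ and $4g^2d^{4g}$. For even $d$, taking $m=d/2$ shows that the optimal bound for the absence of an obstruction lies between $\frac14d^{(d-2)^2/2}$ and $4g^2d^{4g}$.

When $d$ is prime or $d=4$, our construction shows failure to be prolific, but does not produce an obstruction.
\end{remark}

Put $r=d/m$, so that $1\le r\le d-3$. For a non-zero algebraic number $\pi$, to be chosen, let
\[
F(y,z,w)=z^d-y^d-\pi w^d.
\]
Over a field containing $\pi$ and $\mmu_d$, consider the smooth surfaces
\[
V\colon\ x^d=F(y,z,w)\ \text{ in }\P^3,\qquad Z\colon\ u^m=F(y,z,w)\ \text{ in }\P(r,1,1,1).
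\]
The map $\nu\colon V\to Z$ given by $u=x^r$ is the quotient by $\mmu_r$. The group $\mmu_m$ acts on $Z$ through the coordinate $u$, and fixes the rational point $P_0=(0:1:1:0)$. The surface $V$ also has a rational point, and it has conical reduction at any prime not dividing $d$ at which $\pi$ is a uniformiser.

We first construct Brauer classes on $V$. We then transfer them to $Z$, and finally pull them back to another cover of $Z$.

\subsection{Brauer classes on diagonal surfaces}

\begin{lemma}\label{lem:fields}
Suppose that $\pi\in k$ is algebraic over $\Q$.
\begin{enumerate}[(i)]
\item $\H^2(V_k,\mmu_n)$ is the direct limit of the groups $\H^2(V_K,\mmu_n)$, where $K$ runs over the number fields which are dense in $k$ and contain $\pi$.
\item Given such a field $K$, and an embedding of $K$ in another finite extension $l$ of $\Q_p$, there is a finite extension of $K$ with two distinct primes whose completions are $K$-isomorphic to $k$ and $l$.
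\end{enumerate}
\end{lemma}

\begin{proof}
The algebraic closure of $\Q$ in $k$ has the same absolute Galois group as $k$, so~(i) follows from the Hochschild--Serre spectral sequence. For~(ii), use weak approximation and Krasner's Lemma to find a polynomial over $K$ which is Eisenstein at an auxiliary prime and has two distinct local factors defining $k$ and $l$.
\end{proof}

Bright and Newton~\cite[Theorem~C]{BN} showed that ordinary reduction gives rise to $p$-primary classes with non-constant evaluation. In case~(a) we need a single class whose evaluation is zero at one prime above $p$ and non-constant at another.

\begin{lemma}\label{lem:a}
In case~(a), there exist a number field $K\supset\mmu_d$, a prime $\p$ with invariants $p,e,q$, a uniformiser $\pi\in K$ at $\p$, a prime $\q\ne\p$, and a $\mmu_r$-invariant class $\A\in\Br V[p]$ with the following properties: $\A$ vanishes at every closed point of $V_{K_\p}$, and its evaluation map on $V(K_\q)$ is not constant.
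\end{lemma}

\begin{proof}
Fix $\bar\Q\subset\bar\Q_p$. Let $k_0/\Q_p$ be unramified with residue field of order $q$. Choose $\varpi$ with $\varpi^{p-1}=-p$, and put $\pi=\varpi^d$, $k=k_0(\pi)$ and $k'=k_0(\varpi)$. Then $k$ has the required invariants and contains $\mmu_d$. We use the notation of Section~\ref{sec:wild} for $V_k$. The model $\Y$ is the base change to $\O'$ of
\[
\Phi\colon\ x^d+y^d-z^d+W^d=0,
\]
which is defined over $\Z$. The group $T=\mmu_d(k)^4$ acts diagonally on $\Y$. Its order is prime to $p$, and $\Gamma$ acts on $Y$ through its last factor.

\emph{Step 1: a class in $\H^2(Y,\Z/p)$.}
Let $(a_1,a_2,a_3)=(r,1,d-2-r)$. These are positive integers with sum $d-1$. The \v{C}ech cocycle
\[
\eta=W^{d-1}/(x^{a_1}y^{a_2}z^{a_3})
\]
defines a non-zero element of $\H^2(Y,\O_Y)=\bigoplus_{i=0}^{d-1}W^i\,\H^2(\P^2,\O(-i))$. Since $p=de+1$, we have
\[
\eta^p=W^{d-1}(z^d-x^d-y^d)^{(d-1)e}\big/(x^{a_1p}y^{a_2p}z^{a_3p}).
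\]
A term $x^{di_1}y^{di_2}z^{di_3}$ of the numerator contributes to cohomology only if $di_j<a_jp$, that is $i_j\le a_je$, for each $j$. As $\sum i_j=(d-1)e$, this forces $i_j=a_je$. The corresponding multinomial coefficient is prime to $p$, because $(d-1)e<p$. Thus Frobenius multiplies $\eta$ by an element of $\F_p^\times$.

Every element of $\F_p^\times$ is a $(p-1)$th power in $\F$, so some non-zero multiple $\lambda\eta$ is fixed by Frobenius. By the Artin--Schreier sequence, it is the image of a class $\alpha\in\H^2(Y,\Z/p)=\H^2(\Y,\Z/p)$. Now $\eta$ is an eigenvector for $T$, with a non-trivial character $\psi\colon T\to\F_p^\times$. After projecting, we may assume that $\alpha$ is also a $\psi$-eigenvector. As $a_1=r$, the character $\psi$ is trivial on the subgroup $\mmu_r$ acting on $x$.

\emph{Step 2: the Brauer class.}
The field $k'$ contains a primitive $p$th root of unity $\zeta$, and $(\zeta-1)/\varpi$ is a unit. Hence $\sigma\in\Gamma$ acts on $\mmu_p$ through the reduction of $\sigma\varpi/\varpi$. It acts on $\eta$, and so on $\alpha$, by the inverse character. The class $\beta=\alpha\otimes\zeta$ therefore lies in
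\[
\H^2(V_{k'},\mmu_p)^\Gamma=\H^2(V_k,\mmu_p).
\]
Let $\A$ be its image in $\Br V_k$. Then $\A_{k'}$ lies in $\Br\Y$, being the image of $\alpha$ under the map $\Z/p\to\Gm$ that sends $1$ to $\zeta$. Since $[k':k]$ is prime to $p$, it follows that $\A$ vanishes at every closed point of $V_k$.

The restriction of $\A_{k'}$ to $\Y_1$ is the image of the non-zero element $(\zeta-1)\lambda\eta$ of $M_1^\Gamma=\H^2(Y,\varpi\O_{\Y_1})^\Gamma$. By Lemma~\ref{lem:formal}, $\A$ is non-zero. It vanishes at a rational point, so it is not constant. As $\H^1(\bar V,\mmu_p)=0$, the Hochschild--Serre spectral sequence shows that the image $b\in\H^2(\bar\Phi,\mmu_p)$ of $\beta$ is non-zero. Here $\bar\Phi=\Phi_{\bar\Q}$, which has the same cohomology as $\Phi_{\bar\Q_p}$.

By Lemma~\ref{lem:fields}(i), $\beta$ and $\A$ descend to $\mmu_r$-invariant classes over a number field $K$ which is dense in $k$ and contains $\pi$ and $\mmu_d$.

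\emph{Step 3: the second prime.}
Let $c\in\Gal(\bar\Q/\Q)$ be a complex conjugation. It acts on $T$ by inversion, so $cb$ is a $\psi^{-1}$-eigenvector in $\H^2(\bar\Phi,\mmu_p)$. A non-trivial character of $T$ occurs at most once in the complex cohomology of a Fermat surface~\cite[Section~7]{Deligne}. The same holds modulo $p$, because the integral cohomology is torsion-free and $p\nmid|T|$. Poincar\'e duality now gives
\begin{equation}\label{eq:cup}
b\cup cb\ne0.
\end{equation}

Let $l\subset\bar\Q_p$ be a finite extension of $k'$ containing $c(K(\varpi))$. Over $K(\varpi)$ we have $V\cong\Phi$. Pulling back $\beta$ along $c\colon K(\varpi)\to l$ gives a class $\beta'\in\H^2(\Phi_l,\mmu_p)$ with geometric image $cb$. Suppose that its Brauer class has constant evaluation over every finite extension of $l$. By Fact~\ref{fact}(i), that class lies in $\Br\Phi_{\O_l}+\Br l$.

Let $\Y'$ be the base change of $\Phi$ to the strict Henselisation of $\O_l$, and let $j$ be the inclusion of its generic fibre. Constant classes vanish on this generic fibre, so the Brauer class of $\beta'$ extends to $\Y'$. If $A$ is a strictly local ring of $\Y'$, then $\Br A=0$ and $\Pic A[1/p]=0$. Hence $\beta'$ has zero image in $\H^0(\Y',\R^2j_*\mmu_p)$, and so lifts to $\H^2(\Y',\tau_{\le1}\R j_*\mmu_p)$. Since $\alpha$ is defined on all of $\Y'$, the product $\alpha\cup\beta'$ comes from
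\[
\H^4(\Y',\tau_{\le1}\R j_*\mmu_p).
\]
By proper base change, this group may be computed on the special fibre. A surface over an algebraically closed field of characteristic $p$ has $p$-cohomological dimension at most $2$ by~\cite[X, Corollaire~5.2]{SGA4}, so the group is zero. This contradicts~\eqref{eq:cup}.

After enlarging $l$, we therefore have an embedding $K\to l$ for which $\A$ is non-constant on $V(l)$. Lemma~\ref{lem:fields}(ii) completes the proof.
\end{proof}

\begin{lemma}\label{lem:b}
In case~(b), take $\pi=p$. There exist a number field $K\supset\mmu_d$, a prime $\p$ with invariants $p,e,q$, a prime $\q\ne\p$, and a finite subgroup $B_0\subset\Br V[d]$ such that the image of $\nu^*\nu_*B_0$ in $\Br V/\Br K$ has order $d^{2\gamma}$ and is prolific at $\q$. Moreover, for every finite subgroup $B\subset\Br Z[d]$, the evaluation map $Z(K_\p)\to\Hom(B,\Q/\Z)$ takes fewer than $d^{2\gamma}$ values.
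\end{lemma}

Here $\nu_*$ is corestriction, so that $\nu^*\nu_*=\sum_{\iota\in\mmu_r}\iota^*$.

\begin{proof}
Let $k$ be the unramified quadratic extension of $\Q_p$. Since $d\mid p+1$, the curve $C\colon x^d+y^d=z^d$ is a quotient of the Hermitian curve $x^{p+1}+y^{p+1}=z^{p+1}$, which attains the upper Weil bound over $\F=\F_{p^2}$. The Frobenius endomorphism of the Jacobian $J$ of $C$ is therefore $-p$, and $\Pic^0C=J[p+1]$. The line $y=z$ meets $C$ only at $(0:1:1)$, so $H$ is $d$ times a rational point. It follows that $\Delta=d\Pic^0C$ and $G\cong J[d]$, compatibly with the action of $\mmu_r$.

The quotient $C'=C/\mmu_r$ is the curve $u^m=z^d-y^d$, which has genus $\gamma$ by the Riemann--Hurwitz formula. Let $J'$ be its Jacobian. The cover $C\to C'$ is totally ramified at $(0:1:1)$. So the pull-back $J'[d]\to J[d]$ is injective, and by duality the norm $J[d]\to J'[d]$ is surjective. Thus the image of $\sum_\iota\iota^*$ on $G$, and also on its dual, has order $d^{2\gamma}$.

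By Theorem~\ref{thm:local}(i) and Lemma~\ref{lem:fields}(i), there are a number field $K\supset\mmu_d$, dense in $k$, and a finite group $B_0\subset\Br V_K[d]$ mapping onto $\Hom(G,\Q/\Z)$. By Lemma~\ref{lem:fields}(ii), we may assume that $K$ has a second unramified prime $\q$ above $p$, of norm at least $4g^2d^{4g}$. The first assertion now follows from Lemma~\ref{lem:inj} at $\p$ and Theorem~\ref{thm:global}(ii) at $\q$.

For the last assertion, write a point of $Z(k)$ with $(y,z,w)$ primitive. Then $y$ and $z$ are not both divisible by $p$, since otherwise $u^m$ would have valuation $1$. The open subscheme $(y,z)\ne(0,0)$ of the evident model of $Z$ is smooth over $\O$, and its special fibre is a line bundle over $C'$. By~\cite[Proposition~5.1]{Bright} and homotopy invariance, evaluation of $B$ factors through $C'(\F)$. This set has at most $p^2+1+2\gamma p\le(p+\gamma)^2<d^{2\gamma}$ elements.
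\end{proof}

\subsection{Producing an obstruction}

We now replace $V$ by a cover of $Z$ whose local points have small images. The idea of creating an obstruction by such a pull-back comes from work on fibrations over $\P^1$; see~\cite[Lemma~3.3]{CTP} and~\cite{Berg}. The task here is to retain the degree and the conical reduction. For a form $Q(x,y,z,w)$ of degree $r$, define
\[
X_Q\colon\ Q(x,y,z,w)^m=F(y,z,w)\quad\text{in }\P^3.
\]
If $Q(1,0,0,0)\ne0$, then $u=Q$ defines a morphism $X_Q\to Z$.

\begin{proposition}\label{prop:pull}
Suppose that $r\ge2$. Let $K\supset\mmu_d$ be a number field, $\p\nmid d$ a prime, and $\pi\in K$ a uniformiser at $\p$. Let $B\subset\Br Z$ be a finite $\mmu_m$-stable subgroup whose elements vanish at $P_0$. Write $\Sigma_v$ for the image of the evaluation map $\ev_v\colon Z(K_v)\to\Hom(B,\Q/\Z)$, and suppose that $|\Sigma_\q|>|\Sigma_\p|$ for some prime $\q$. Then there is a form $Q$ over $K$ such that $X_Q$ has conical reduction at $\p$, has points in every completion, and has a Brauer--Manin obstruction.
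\end{proposition}

\begin{proof}
All infinite places of $K$ are complex, so we consider only finite places. Define
\[
Z_\q=\{P\in Z(K_\q):\ev_\q(P)\notin-\Sigma_\p\},\qquad Z_v=\ev_v^{-1}(0)\quad\text{for }v\ne\p,\q.
\]
These sets are non-empty and open. They are $\mmu_m$-stable because the evaluation maps are equivariant. There is a finite set $S\ni\p,\q$ outside which $Z_v=Z(K_v)$. If $X_Q(K_v)$ maps into $Z_v$ for every $v\ne\p$, then no adelic point of $X_Q$ is orthogonal to the pull-back of $B$.

For each $v\neq\p$, choose a point $(u_v:a_v)\in Z_v$, with $a_v\in K_v^3$, such that $u_v$ and the $w$-coordinate of $a_v$ are non-zero. This is possible because $Z_v$ is Zariski dense.

We define a non-empty open set $\Omega_v$ of forms over $K_v$ for each $v\in S$. Let $\Omega_\p$ consist of the integral forms congruent to $x^r$ modulo $\pi$. For these, the coefficient of $w^d$ in $Q^m$ is divisible by $\pi^2$. So $X_Q$ has an equation~\eqref{eq:cone} with $f=x^d+y^d-z^d$.

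Now let $v\in S\setminus\{\p\}$. The non-empty fibres of the projection $Z(K_v)\to\P^2(K_v)$ are $\mmu_m$-orbits. Hence the image of $Z(K_v)\setminus Z_v$ is a compact set not containing $a_v$. Let $T_v\subset\P^3(K_v)$ be the cone over this set, including its vertex $(1:0:0:0)$. Let $\Omega_v$ consist of the forms $Q$ such that $X_Q$ has a smooth $K_v$-point and has no point in $T_v$. This is an open condition, by the implicit function theorem and the compactness of $T_v$. It ensures that $X_Q(K_v)$ maps into $Z_v$.

To see that $\Omega_v$ is non-empty, choose a basis $\ell_0,\ell_1,\ell_2$ of the linear forms in $y,z,w$ taking the values $1,0,0$ at $a_v$. Let $N_v$ be an anisotropic ternary form of degree $r$ over $K_v$, for example a restriction of the reduced norm of a central division algebra of degree $r$. For $t\in K_v$, put
\[
Q=u_v\ell_0^r+x\ell_0^{r-1}+tN_v(x,\ell_1,\ell_2).
\]
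At $(0,a_v)$ we have $Q=u_v\neq0$ and $\partial Q/\partial x=1$, so $(0:a_v)$ is a smooth point of $X_Q$. On primitive vectors satisfying $Q^m=F$, the value of $Q$ is bounded independently of $t$, and hence so is $tN_v(x,\ell_1,\ell_2)$. As $|t|\to\infty$, the set $X_Q(K_v)$ therefore shrinks to the point $(0:a_v)$. Thus $Q\in\Omega_v$ when $|t|$ is large.

It remains to choose $Q$ globally while keeping local points outside $S$. Write
\[
Q=Q_0(x,y,z)+wQ_1(x,y,z,w).
\]
By weak approximation, choose $Q_0$ over $K$ lying in the projection of $\Omega_v$ for every $v\in S$. This determines the plane section $w=0$ of $X_Q$. That section is a smooth curve, because its reduction at $\p$ is smooth. It therefore has $K_v$-points for all $v$ outside a finite set $S'\supset S$, which is independent of $Q_1$.

For $v\in S$, the condition $Q\in\Omega_v$ is a non-empty open condition on $Q_1$. For $v\in S'\setminus S$, so is the existence of a smooth $K_v$-point on $X_Q$. Indeed, since $a_v$ has non-zero $w$-coordinate, we can choose $Q_1$ so that $Q=u_v$ and $\partial Q/\partial x=1$ at $(0,a_v)$. A second application of weak approximation gives $Q_1$ over $K$ satisfying all these conditions.
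\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose first that $m=d$, so that $Z=V$, and take $X=V$. In case~(a), Lemma~\ref{lem:a} gives a non-constant class whose evaluation at $\p$ is zero. In case~(b), Lemma~\ref{lem:b} gives a subgroup of $\Br V/\Br K$ of order $d^{2\gamma}$ whose evaluation at $\p$ takes fewer than $d^{2\gamma}$ values. In neither case is $\Br V/\Br K$ prolific at $\p$.

Now suppose that $m<d$. It is enough to verify the hypotheses of Proposition~\ref{prop:pull}, since a prolific group gives no obstruction.

In case~(a), let $B$ be generated by the $\mmu_m$-translates of $\nu_*\A-(\nu_*\A)(P_0)$. The value of $\nu_*\A$ at a point is the value of $\A$ on the zero-cycle above it, so $\Sigma_\p=\{0\}$. On the other hand, $\nu^*\nu_*\A=r\A$ has non-constant evaluation on $V(K_\q)$, because $p\nmid r$. Hence $|\Sigma_\q|>1$.

In case~(b), let $B$ be generated by the $\mmu_m$-translates of the classes $\nu_*\A-(\nu_*\A)(P_0)$ with $\A\in B_0$. Evaluating on the image of $V(K_\q)$ and applying Lemma~\ref{lem:b}, we find $|\Sigma_\q|\ge d^{2\gamma}>|\Sigma_\p|$.
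\end{proof}

\end{document}
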